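# Superpolynomial Smoothed Complexity of Flip for Euclidean Max-Cut

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flip is the basic local search heuristic for Max-Cut. Its worst-case running time is exponential, but two smoothed analyses give polynomial bounds on complete graphs, for every initial cut and every pivot rule. Angel, Bubeck, Peres & Wei treat independently perturbed edge weights. Etscheid & Röglin treat squared distances between Gaussian-perturbed points in fixed dimension. Neither analysis covers Euclidean Max-Cut, in which the weights are the distances themselves. We show that no polynomial or quasi-polynomial bound holds in this case. For every fixed dimension $d\ge2$ and every noise level $\sigma>0$, the smoothed complexity of Flip is $2^{n^{\Theta(1)}}$. Even $n$ uniformly random points in the unit square admit, with high probability, an improving sequence of length $2^{n^{\Omega(1)}}$ that starts from the empty cut.

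**Keywords:** Max-Cut, min-sum clustering, local search, smoothed analysis

## 1 Introduction

Max-Cut asks for a partition of the vertices of a weighted graph into two sides that maximizes the weight of the edges between the sides. In Euclidean Max-Cut, the vertices are $n$ points in $\mathbb R^d$, and every pair is weighted by its distance. This problem is equivalent to min-sum 2-clustering, where one minimizes the sum of the distances within two clusters.

The simplest heuristic for Max-Cut is Flip, which moves single vertices to the other side for as long as this increases the weight of the cut. Schäffer & Yannakakis [16] showed that finding a local optimum of Flip is PLS-complete, and that the heuristic can need exponentially many steps. Manthey, Morawietz, van Rhijn & Sommer [13] extended the hardness to Euclidean and squared Euclidean weights, with the dimension as part of the input.

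Smoothed analysis [18] asks whether long runs survive a random perturbation of the input. For independent edge weights with densities bounded by $\phi$, Etscheid & Röglin [7] proved a quasi-polynomial bound on the length of all improving sequences. On complete graphs, Angel et al. [1] obtained a polynomial bound, which Bibak, Carlson & Chandrasekaran [3] lowered to $O(\phi n^{7.83})$.

For geometric instances one perturbs the points rather than the weights. Etscheid & Röglin [6] did so for squared distances and Gaussian noise of standard deviation $\sigma$. For every fixed $d$, their bound is polynomial in $n$ and $1/\sigma$. Squared distances are special, since the gain of a flip depends on the other points only through $O(d)$ aggregate quantities. To our knowledge, the case of ordinary distances has remained open, with neither a subexponential upper bound nor a superpolynomial lower bound.

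We settle this case for every fixed $d\ge2$. There is a constant $c=c(d)>0$ such that, with high probability, the perturbed instance has an improving sequence of length $2^{n^c}$. For every $\sigma>0$, this holds for a suitable choice of the unperturbed points. For $\sigma\ge 2\sqrt d\,n^{-1/(4d)}$, it holds for *every* choice of points in $[-1,1]^d$. It also holds for uniformly random points. Like the upper bounds above, the result concerns the longest improving sequence.

The closest earlier lower bound is due to Michel & Scott [14]. They proved a smoothed lower bound of $2^{\Omega(\sqrt n)}$ for 3-Flip, which may move three vertices at once, on specially constructed graphs with independent weights. We use two of their ideas. The first is a recursion that triples the number of flips at every level. The second is to adjust gains by exponentially accurate signed sums of random numbers, which they obtain from a theorem of Lueker [12]. We prove the vector version that we need by the Fourier method of Kuperberg, Lovett & Peled [11], as developed for discrepancy problems in [4, 9, 10].

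The new ingredient is a way to obtain exponentially small *edge weights* from random points. We select groups of points whose signed distance sums cancel almost completely, and we control what remains at every point of every other group.

Section 2 contains definitions and probabilistic tools. Section 3 describes a weighted graph with a long improving sequence. In Section 4 we construct the group of points that simulates one vertex of this graph. In Section 5 we link the groups and prove the main result, Theorem 15.

## 2 Preliminaries

### 2.1 Euclidean Max-Cut

Let $\mathcal X\subseteq\mathbb R^d$ be finite. A cut is a map $s:\mathcal X\to\{\pm1\}$. Its weight is the sum of $\|u-v\|$ over all pairs $\{u,v\}$ with $s(u)\ne s(v)$. We identify $s$ with $-s$, and call the constant map the *empty cut*. Flipping the sign of $v$ increases the weight by
$$
s(v)\sum_{u\ne v}s(u)\|u-v\|. \tag{1}
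$$
This is the *gain* of the flip. The same formula applies to any weighted graph, with the weights in place of the distances. A sequence of flips is *improving* if all its gains are positive.

The following observation lets us choose the initial cut freely.

**Lemma 1.** *Every cut of $\mathcal X$ can be reached from the empty cut by an improving sequence.*

*Proof.* Consider a cut of weight $C$ with nonempty sides $T$ and $T'$. Let $W$ and $W'$ be the sums of the distances within $T$ and within $T'$, where $W\le W'$.

By a theorem of Schoenberg [17], $\sum_{u,v}c_uc_v\|u-v\|<0$ for distinct points and real $c_u$ that sum to zero and do not all vanish. Taking $c_u=1/|T|$ on $T$ and $c_u=-1/|T'|$ on $T'$ gives
$$
C>\frac{|T'|}{|T|}W+\frac{|T|}{|T'|}W'\ge2W.
$$
The gains of the points of $T$ sum to $2W-C<0$. So moving some point from $T$ to $T'$ strictly decreases the weight, and it preserves $W\le W'$. We repeat this until $T$ is empty and then reverse the sequence. ∎

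### 2.2 Smoothed Analysis

An adversary picks a set $\mathcal Y\subseteq[-1,1]^d$ of $n$ points. Adding an independent Gaussian vector with mean $0$ and covariance $\sigma^2I$ to each point yields $\mathcal X$. The *smoothed complexity* of Flip is the supremum over $\mathcal Y$ of the expected length of the longest improving sequence on $\mathcal X$. Throughout, $d\ge2$ is fixed and implicit constants may depend on $d$.

Our strategy is to simulate a weighted graph with exponentially decreasing weights. Each vertex $i$ is represented by a *block* $A_i\subseteq\mathcal X$ with signs $\varepsilon(u)$, $u\in A_i$. Flipping the vertex means flipping the points of its block one by one. The sum in (1) then has three parts, which come from the point's own block, from the other blocks, and from the points outside all blocks.

We always flip a block forward in one order and backward in the reverse order. The first part is therefore a fixed number for each point. We choose the signs outside the blocks so that the third part cancels this number. Most of the work goes into making the second part a positive multiple of the gain in the simulated graph, up to a small error.

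### 2.3 Basic Results

#### Polynomials

We use the following standard facts [15]. Let $t_l=\cos(l\pi/(p+1))$. The Chebyshev polynomial of the second kind, $U_p(t)=2^p\prod_{l=1}^p(t-t_l)$, satisfies $U_p(\cos\theta)=\sin((p+1)\theta)/\sin\theta$.

- **(U1)** We have $|U_p|\le p+1$ on $[-1,1]$, and $|U_p'(t_l)|\ge p+1$ for $1\le l\le p$.
- **(U2)** The mean of $|U_p|$ on $[-1,1]$ is $1$. The function $\operatorname{sgn}U_p$ is orthogonal on $[-1,1]$ to all polynomials of degree less than $p$.
- **(U3)** If $t\in[-1,1]$ and $|U_p(t)|<\eta\le1$, then $|t-t_l|\le\eta$ for some $0\le l\le p+1$.

The Markov brothers' inequality states that a polynomial of degree $q$ that is bounded by $1$ on an interval of length $2h$ has derivative bounded by $q^2/h$ there. Together with Taylor's formula, it gives:

- **(U4)** For $t\in[-1,1]$ and complex $\delta$ with $|\delta|\le p^{-2}$, we have $U_p(t+\delta)=U_p(t)+O(p^3|\delta|)$.

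We also need the homogeneous form of $U_p$,
$$
Q(y,R)=\Big(\frac R2\Big)^pU_p\Big(\frac yR\Big)=\prod_{l=1}^p(y-Rt_l)=\sum_{0\le l\le p/2}\Big(-\frac14\Big)^l\binom{p-l}{l}R^{2l}y^{p-2l}. \tag{2}
$$

#### General Results

The first lemma is the usual rounding argument by linear dependence; see [2].

**Lemma 2.** *For any finite family of vectors $v_k\in\mathbb R^m$ of norm at most $L$, there are signs $s_k$ with $\|\sum_ks_kv_k\|\le mL$.*

*Proof.* A vertex of the polytope $\{c:|c_k|\le1,\ \sum_kc_kv_k=0\}$ has at most $m$ coordinates different from $\pm1$. Round each of them to a nearest sign. ∎

The second lemma bounds characteristic functions.

**Lemma 3.** *Let $X$ be uniform on $\Omega\subseteq\mathbb R^d$, and let $f:\Omega\to\mathbb R$ be measurable. Let $C\subseteq\Omega$ be an axis-parallel cube of side $h$ on which $f$ is continuously differentiable and $\Lambda\le|\partial_kf|\le3\Lambda$, for some $k$ and some $\Lambda>0$. Then*
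$$
|\mathbb E e^{\mathrm if(X)}|\le1-\frac{\operatorname{vol}C}{\operatorname{vol}\Omega}\cdot\frac{\min\{\Lambda h,1\}^2}{500}.
$$

*Proof.* Fix $\theta\in\mathbb R$ and let $\delta=\min\{\Lambda h,1\}/10$. Condition on $X\in C$ and on all coordinates except the $k$th. Then $f(X)$ has density at most $1/(\Lambda h)$ and is supported on an interval of length at most $3\Lambda h$. It lies within $\delta$ of $\theta+2\pi\mathbb Z$ with probability at most $(\Lambda h/2+2)\cdot2\delta/(\Lambda h)\le1/2$.

The conditional mean of $\cos(f(X)-\theta)$ is therefore at most $(1+\cos\delta)/2\le1-\delta^2/5$. Outside $C$ we bound the cosine by $1$. As $\theta$ is arbitrary, the claim follows. ∎

### 2.4 Signed Sums of Random Vectors

We call a random vector $V\in\mathbb R^m$ *$B$-spread* if $m\le B$, if $\|V\|\le B$ almost surely, and if
$$
|\mathbb Ee^{\mathrm i\langle\xi,V\rangle}|\le1-\min\{\|\xi\|,1\}^2/B\qquad\text{for all }\xi\in\mathbb R^m.
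$$
This property is preserved when $B$ increases.

**Theorem 4.** *Let $B$ be a sufficiently large integer, and let $B^9\le N\le e^{B/2}$. Let $V_1,V_1',\dots,V_N,V_N'$ be independent copies of a $B$-spread vector, and put $D_k=(V_k-V_k')/2$. With probability at least $1-e^{-B/2}$, for every $t$ with $\|t\|\le N/(2B^9)$ there are signs $s_k$ such that*
$$
\Big\|\sum_ks_kD_k-t\Big\|\le e^{-B}.
$$

*Proof.* We first consider a batch of between $B^9$ and $2B^9$ of the vectors $D_k$, and targets with $\|t\|\le1$. Let $\epsilon=e^{-2B}$, and let $\xi$ be a centered Gaussian vector with covariance $\epsilon^{-2}I$. For uniformly random signs,
$$
\mathbb E_s\exp\Big(-\frac{\|\sum_ks_kD_k-t\|^2}{2\epsilon^2}\Big)=\mathbb E_\xi\Big[\cos\langle\xi,t\rangle\prod_k\cos\langle\xi,D_k\rangle\Big]. \tag{3}
$$

If $\|\xi\|\le1/B$, then all cosines are positive. If $\|\xi\|\le B^{-6}$, then their product is at least $1-(2B^9+1)B^{-10}/2\ge1/2$. The latter event has probability at least $(\epsilon B^{-7}/2)^m\ge e^{-3B^2}$.

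If $\|\xi\|>1/B$, we use $|\cos\theta|\le(3+\cos2\theta)/4$ to obtain
$$
\mathbb E_{D_k}|\cos\langle\xi,D_k\rangle|\le\frac{3+|\mathbb Ee^{\mathrm i\langle\xi,V_k\rangle}|^2}4\le1-\frac1{4B^3}.
$$
Hence
$$
Z=\mathbb E_\xi\Big[\mathbf 1_{\|\xi\|>1/B}\prod_k|\cos\langle\xi,D_k\rangle|\Big]
$$
has mean at most $e^{-B^6/4}$. With probability at least $1-e^{-B}$ we thus have $Z\le e^{-4B^2}$. This event does not depend on $t$. When it occurs, (3) is at least $e^{-3B^2}/2-e^{-4B^2}\ge e^{-4B^2}$, so some signed sum lies within $3B\epsilon$ of $t$.

Now split the $N$ vectors into $b=\lfloor N/B^9\rfloor\ge N/(2B^9)$ batches, and give each batch the target $t/b$. The failure probability is at most $be^{-B}\le e^{-B/2}$, and the total error is at most $3bB\epsilon\le e^{-B}$. ∎

## 3 A Weighted Graph on the Line

Let $p$ be a large integer and $K=\lfloor p/20\rfloor$. The vertices of our graph, which we call *sites*, are the integers
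$$
a_t=6t\quad(0\le t\le K),\qquad b_t=6t+3,\quad c_t=6t+4\quad(0\le t<K).
$$
Each site $i$ has a denominator $\nu_i$ and a mass $\mu_i$:

| site $i$ | $a_t$ | $b_t$ | $c_t$ |
|---|---|---|---|
| $\nu_i$ | $1$ | $2$ | $3$ |
| $\mu_i$ | $3\cdot10^{-t-1}$ | $4\cdot10^{-t-1}$ | $6\cdot10^{-t-1}$ |

Since $i/6$ is a fraction with denominator $\nu_i$, the number $\delta_{ij}=\nu_i\nu_j|i-j|/6$ is a positive integer for $i\ne j$. We join $i$ and $j$ if $\delta_{ij}=1$. This is the tangency relation of the Ford circles [8] at these fractions.

An edge has weight $w_{ij}=\mu_i\mu_j|i-j|$, and we set $w_{ij}=0$ for non-edges. The edges form $K$ levels. Level $t$, for $0\le t<K$, consists of the following five edges, with weights in units of $6\cdot10^{-2t-3}$:

| $a_tb_t$ | $b_tc_t$ | $a_ta_{t+1}$ | $b_ta_{t+1}$ | $c_ta_{t+1}$ |
|---|---|---|---|---|
| $60$ | $40$ | $9$ | $6$ | $6$ |

Write $w_j=\sum_iw_{ij}$. Every site has $w_j\ge10^{-2K}\ge2^{-p/2}$. The next lemma is a variant of the recursion of Michel & Scott [14].

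**Lemma 5.** *This graph has an improving sequence of length at least $3^K$ in which every flip of a site $j$ has gain at least $w_j/10$.*

*Proof.* Given a cut $\chi$, call level $t$ *settled* if $\chi(a_t)=\chi(c_t)=-\chi(b_t)=-\chi(a_{t+1})$. Let $L_K$ be the empty sequence, and let
$$
L_t=a_{t+1},\,L_{t+1},\,b_t,\,a_{t+1},\,L_{t+1},\,c_t,\,a_{t+1},\,L_{t+1}.
$$
Suppose that levels $t,\dots,K-1$ are settled and that $a_t$ is then flipped. We show by downward induction that $L_t$ has the required gains and settles these levels again.

By symmetry, assume that $L_t$ starts with signs $(+,+,-,+)$ on $(a_t,b_t,c_t,a_{t+1})$. We measure gains in the units of level $t$.

- The flip of $b_t$ gains at least $60-46=14$, and $w_{b_t}=106$.
- The flip of $c_t$ gains at least $40-6=34$, and $w_{c_t}=46$.
- Level $t$ contributes $9$, $3$ and $9$ to the three flips of $a_{t+1}$. The other edges at $a_{t+1}$ have total weight at most $0.69$. So these flips gain at least $2.31$, and $w_{a_{t+1}}\le21.69$.

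The induction hypothesis applies after each flip of $a_{t+1}$. The final signs are $(+,-,+,-)$, so level $t$ is settled. The sequence $L_0$ proves the lemma. ∎

## 4 Analysis of Single Blocks

We first fix the parameters. For $k\in\{\pm1,\dots,\pm30\}$, choose real polynomials $h_k$ such that

- $h_k(1/k)=1$, and $h_k(1/k')=0$ for the other $k'$ in this range;
- $\sum_k|h_k(x)|\le1$ for all complex $x$ with $|x|\le2/61$.

To obtain them, multiply the Lagrange basis polynomials by a sufficiently high power of $kx$, noting that $|kx|\le60/61$ on this disc. Let $D$ be their maximum degree, which is an absolute constant. We set
$$
q=p^2,\qquad\eta=p^{-\alpha},\qquad\beta=\eta^5,\qquad\rho=\beta^{2D+2},\qquad\zeta=\frac{\eta^2\rho}{8d}.
$$
Here $\alpha$ is a sufficiently large constant depending on $d$, and $p$ is sufficiently large in terms of $d$ and $\alpha$. The notation $O^*(\cdot)$ hides a factor $p^C$, where **$C$ depends on $d$ but not on $\alpha$**.

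Site $i$ receives the width $\rho_i=\rho\,\mu_i^{1/p}/\nu_i^2\in[\rho/18,\rho]$. With this choice, for all $i\ne j$,
$$
\Big(\frac{\rho_i\rho_j}4\Big)^p|i-j|^{1-2p}=\Big(\frac\rho{12}\Big)^{2p}\frac{\mu_i\mu_j|i-j|}{\delta_{ij}^{2p}}=\Big(\frac\rho{12}\Big)^{2p}\big(w_{ij}+O(p4^{-p})\big). \tag{4}
$$

We write points as $u=(x,y,z)$ with $z\in\mathbb R^{d-2}$. The *box* and the *pattern* of site $i$ are
$$
\Omega_i=[i-\eta^2,i+\eta^2]\times[-\rho_i,\rho_i]\times[-\zeta,\zeta]^{d-2},\qquad P_i(u)=U_p(y/\rho_i).
$$
Let $\Omega_i^\pm=\{u\in\Omega_i:\pm P_i(u)\ge\eta\}$, and put $\varepsilon(u)=\pm1$ for $u\in\Omega_i^\pm$.

**Theorem 6.** *There are an integer $M=O^*(1)$ and a number $\lambda\ge2^{-p^{3/2}}$ such that the following holds for every site $i$. Draw $2M$ independent uniform points from each of $\Omega_i^+$ and $\Omega_i^-$. With probability at least $1-p^{-2}$, some set $A_i$ of $2M$ of these points satisfies*
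$$
\Big|\sum_{u\in A_i}\varepsilon(u)\|u-v\|-\lambda w_{ij}P_j(v)\Big|\le\lambda\Big(\frac{\eta w_{ij}}{20}+2^{-p}\Big) \tag{5}
$$
*for all sites $j\ne i$ and all $v\in\Omega_j$.*

The proof takes up the rest of this section. We first construct an ideal block, which is a linear functional rather than a point set. We then approximate it by sample points. Fix $i$, and translate the coordinates so that $\Omega_i$ is centered at the origin.

### 4.1 Expanding the Distance

Let $H_k$ be the space of real homogeneous polynomials of degree $k$ in $(x,y)$. With $\omega=x+\mathrm iy$, we write $f\in H_k$ as $\sum_{l=0}^kf_l\,\omega^l\bar\omega^{k-l}$, and we set $\|f\|_\circ^2=\sum_l|f_l|^2$. This is the mean of $f^2$ on the unit circle. In particular, multiplication by $x$, $y$ or $x^2+y^2$ does not increase the norm.

Write $(1-t)^{1/2}=\sum_l\gamma_lt^l$. Then $\gamma_0=1$, and for $l\ge1$ we have
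$$
\gamma_l=-\frac{1}{(2l-1)4^l}\binom{2l}l\in\big[-1,\,-\tfrac14l^{-3/2}\big].
$$
For $f,g\in H_k$, define
$$
[f,g]=\sum_{l=0}^k\frac{f_l\,\overline{g_l}}{\gamma_l\gamma_{k-l}}.
$$
This is a real symmetric bilinear form, and $|[f,g]|\le16k^3\|f\|_\circ\|g\|_\circ$ for $k\ge1$. We extend it by declaring different degrees orthogonal. If $G$ is a polynomial and $g$ is analytic at $0$, we define $[G,g]$ through the Taylor series of $g$. Thus $[G,g]$ is a finite linear combination of derivatives of $g$ at $0$.

Part (a) of the next lemma is the classical multipole expansion, written in terms of this form.

**Lemma 7.**

*(a) For every polynomial $G$ and every $r\in\mathbb R^2\setminus\{0\}$, we have $[G,\|r-\cdot\|]=\|r\|\,G(r/\|r\|^2)$.*

*(b) If $k\ge3$ and $f\in H_k$ is divisible by $y^3$, then $[f,f]\ge\|f\|_\circ^2/(2k)$.*

*Proof.* (a) Let $\omega_*$ be the complex coordinate of $r/\|r\|^2$. Near the origin,
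$$
\|r-(x,y)\|=\|r\|\,|1-\bar\omega_*\omega|=\|r\|\sum_{l,m}\gamma_l\gamma_m\,\bar\omega_*^l\omega_*^m\,\omega^l\bar\omega^m.
$$
Inserting this in the definition of the form gives the claim.

(b) For $0<l<k$, let $e_l=\gamma_l\gamma_{k-l}>0$. Then $[f,f]=\Sigma_+-\Sigma_-$, where
$$
\Sigma_+=\sum_{0<l<k}\frac{|f_l|^2}{e_l},\qquad\Sigma_-=\frac{|f_0|^2+|f_k|^2}{|\gamma_k|}.
$$
Squaring the series of $(1-t)^{1/2}$ shows that $\sum_le_l=2|\gamma_k|$. By symmetry,
$$
\sum_le_l(1-l/k)^2\le\sum_le_l(1-l/k)=|\gamma_k|.
$$
Since $y=(\omega-\bar\omega)/(2\mathrm i)$, the polynomial $\sum_lf_lt^l$ is divisible by $(t-1)^3$. Hence $\sum_{l=0}^kf_l(1-l/k)^2=0$. Solving for $f_0$ and applying Cauchy–Schwarz yields
$$
|f_0|^2\le|\gamma_k|\sum_{0<l<k}(1-l/k)^2\frac{|f_l|^2}{e_l}.
$$
The same bound holds for $|f_k|^2$, with $(l/k)^2$ in place of $(1-l/k)^2$. For $0<l<k$ we have $(1-l/k)^2+(l/k)^2\le1-1/k$, and so $\Sigma_-\le(1-1/k)\Sigma_+$. Therefore
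$$
[f,f]\ge\frac{\Sigma_+}k\ge\frac{\Sigma_++\Sigma_-}{2k}\ge\frac{\|f\|_\circ^2}{2k}. \qquad ∎
$$

We will measure a homogeneous polynomial $V$ by $\|V\|_*=\|y^pV\|_\circ$. Working in this norm avoids losses that are exponential in $p$.

**Lemma 8.** *Let $V\in H_k$ with $k\le q$.*

*(a) For $0\le m\le p$, we have $\|y^{p-m}V\|_\circ\le(4q)^m\|V\|_*$.*

*(b) We have $|V(0,1)|\le q\|V\|_*$. The absolute values of the coefficients of $V$ in $x,y$ sum to at most $q^{k+1}\|V\|_*$.*

*Proof.* (a) Let $f\in H_{k'}$ be divisible by $y$. Each of the $k'$ coefficients $(f/y)_l$ is, up to a factor of modulus $2$, a sum of at most $k'$ coefficients of $f$. Thus $\|f/y\|_\circ\le2k'\|f\|_\circ$. We apply this $m$ times, with $k'\le p+k\le2q$.

(b) Let $f=y^pV$. For complex $x$ with $|x|\le1/q$,
$$
|V(x,1)|=|f(x,1)|\le(1+1/q)^{2q}\sum_l|f_l|=O(\sqrt q)\,\|V\|_*.
$$
By Cauchy's estimate, the coefficient of $x^ly^{k-l}$ in $V$ is $O(q^{l+1/2})\|V\|_*$. ∎

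### 4.2 The Ideal Block

Let $R(x)=\sum_j\rho_jh_{j-i}(x)$, where $j$ ranges over the sites with $0<|j-i|\le30$. This polynomial has degree at most $D$, and its coefficients are $O(\rho)$. Define
$$
\widehat Q(x,y)=Q\big(y,(x^2+y^2)R(x)\big),\qquad Q_0(y)=Q(y,\rho_i).
$$
For a polynomial $V(x,y)$, let $\tau(V)$ be the mean of $V(0,y)\,|U_p(y/\rho_i)|$ over $y\in[-\rho_i,\rho_i]$.

We seek a functional $[G,\cdot]$ that meets two demands. It should produce the pattern $P_j$ on the other boxes, which we achieve by making $G$ a multiple of $\widehat Q$. It should also resemble integration against $\operatorname{sgn}P_i$ on its own box, which we achieve by prescribing its values on multiples of $Q_0$. The next lemma shows that the two demands are compatible.

Put $\beta_1=q^5\beta$ and $\kappa=1/[y^p,y^p]$. By Lemma 7(b) and the upper bound on the form, $\kappa\ge1/(16p^3)$.

**Lemma 9.** *There is a real polynomial $W$ such that $G=\widehat QW$ has the following properties.*

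*(a) $[G,Q_0V]=\tau(V)$ for all polynomials $V$ of degree at most $q$.*

*(b) $[G,g]=0$ if $\deg g<p$, and $|[G,g]|\le256q^6\beta_1^k\|g\|_\circ$ for all $k\ge0$ and $g\in H_{p+k}$.*

*(c) $W(x,y)=\kappa(1+O^*(\beta))$ for all complex $x,y$ with $|x|,|y|\le2$.*

*Proof.* For $V\in H_k$ with $k\le q$, decompose
$$
\widehat QV=\sum_{m\ge0}\Phi_mV,\qquad Q_0V=\sum_{m\ge0}\Psi_mV,
$$
where $\Phi_mV\in H_{p+k+m}$ and $\Psi_mV\in H_{p+k-m}$. By (2), $\Phi_0V=\Psi_0V=y^pV$.

Consider a term $l\ge1$ of (2). In $\widehat QV$, it contributes to $\Phi_mV$ only for $2l\le m\le2l(D+1)$. In $Q_0V$, it contributes only to $\Psi_{2l}V$. By Lemma 8(a), each such contribution has norm at most
$$
p^l\,O(\rho)^{2l}(4q)^{2l}\|V\|_*\le(\rho/2)^l\|V\|_*.
$$
Summing over $l\ge m/(2D+2)$ and using $\rho=\beta^{2D+2}$, we obtain
$$
\|\Phi_mV\|_\circ\le\beta^m\|V\|_*,\qquad\|\Psi_mV\|_\circ\le\beta^m\|V\|_*. \tag{6}
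$$

We take $W=\sum_{k=0}^qW_k$ with $W_k\in H_k$. Condition (a) for $V\in H_k$ reads
$$
[y^pW_k,y^pV]=\tau(V)-\sum_{1\le m+m'\le k}[\Phi_mW_{k-m-m'},\Psi_{m'}V]. \tag{7}
$$
By Lemma 7(b), the form on the left is positive definite on $H_k$. So (7) determines $W_0,W_1,\dots,W_q$ in turn, which proves (a). Since $\tau(1)=1$ by (U2), we have $W_0=\kappa$.

Lemma 8(b) gives $|\tau(V)|\le q\rho^k\|V\|_*$ for $V\in H_k$. All degrees in (7) are at most $2q$. Setting $V=W_k$ and using Lemma 7(b) and (6), we find
$$
\|W_k\|_*\le4q^2\rho^k+512q^4\sum_{l=1}^k(l+1)\beta^l\|W_{k-l}\|_*.
$$
Since $4/q+512q^4\sum_{l\ge1}(l+1)q^{-5l}\le1$, induction on $k$ yields $\|W_k\|_*\le q^3\beta_1^k$.

The homogeneous components of $G$ have degrees between $p$ and $q+p(D+2)\le2q$. By (6), the component of degree $p+k$ has norm at most $\sum_{m\le k}\beta^mq^3\beta_1^{k-m}\le2q^3\beta_1^k$. This proves (b).

Finally, for $|x|,|y|\le2$, Lemma 8(b) gives $|W(x,y)-\kappa|\le\sum_{k\ge1}2^kq^{k+4}\beta_1^k=O^*(\beta)$. As $1/\kappa=O^*(1)$, this proves (c). ∎

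For functions of $(x,y)$, define $S(g)=(\rho_i/2)^p[G,g]$. The ideal block is the following functional on functions of $d$ variables:
$$
\bar S(g)=\mathbb E\,S\big((x,y)\mapsto g(x+x',y,z')\big),
$$
where $(x',z')$ is uniform on $[-\eta^2,\eta^2]\times[-\zeta,\zeta]^{d-2}$. We first examine it on its own box.

**Lemma 10.**

*(a) We have $\bar S(1)=0$. If $g$ is a polynomial of degree at most $q$ with $|g|\le1$ on $\Omega_i$, then $\bar S(g)$ differs by $O^*(\eta^3)$ from the mean of $g\operatorname{sgn}P_i$ on $\Omega_i$.*

*(b) Let $g$ be real on real points, and holomorphic with $|g|\le1$ on the complex ball of radius $1/12$ around $0$. Then $|\bar S(g)|\le1$.*

*Proof.* (a) The first claim follows from Lemma 9(b). For the second, let $k\ge0$, and let $f(y)$ have degree at most $q-k$ and be bounded by $1$ on $[-\rho_i,\rho_i]$. Write $f=Q_0V+\tilde f$ with $\deg\tilde f<p$. We evaluate $S(x^kf)$.

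**Case 1: $k=0$.** By Lemma 9, $S(f)=(\rho_i/2)^p\tau(V)$. This is the mean of $Q_0V\operatorname{sgn}P_i$ on $[-\rho_i,\rho_i]$. By (U2), it equals the mean of $f\operatorname{sgn}P_i$.

**Case 2: $k\ge1$.** Now $\tau(x^kV)=0$, so $S(x^kf)=S(x^k\tilde f)$. Lagrange interpolation gives
$$
\tilde f(\rho_it)=\sum_{l=1}^p\frac{f(\rho_it_l)}{U_p'(t_l)}\,2^p\prod_{l'\ne l}(t-t_{l'}).
$$
By (U1), the coefficient of $y^m$ in $\tilde f$ is therefore at most $2^pp^{p-m}\rho_i^{-m}$ in absolute value. By Lemma 9(b), only the terms with $k+m\ge p$ contribute. Since $p\rho\le\beta_1$,
$$
|S(x^kf)|\le\sum_{m=\max\{0,p-k\}}^{p-1}(p\rho)^{p-m}\cdot256q^6\beta_1^{k+m-p}\le256pq^6\beta_1^k.
$$

Now expand $g(x+x',y,z')=\sum_kx^kf_k(y)$. By the Markov brothers' inequality, $|f_k|\le(q^2/\eta^2)^k$ on $[-\rho_i,\rho_i]$. After averaging over $(x',z')$, the term $k=0$ gives the mean of $g\operatorname{sgn}P_i$ on $\Omega_i$. The other terms contribute at most $256pq^6\sum_{k\ge1}(q^2\beta_1/\eta^2)^k=O^*(\eta^3)$.

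(b) The function $(x,y)\mapsto g(x+x',y,z')$ is bounded by $1$ on the complex ball of radius $1/24$. By Cauchy's estimate, its Taylor component of degree $k$ is bounded by $24^k$ on the unit circle. Lemma 9(b) then gives
$$
|\bar S(g)|\le256q^6(24\rho)^p\sum_{k\ge0}(24\beta_1)^k\le1. \qquad ∎
$$

Next we compute the effect of the ideal block on the other boxes. Put $\lambda_0=\kappa(\rho/12)^{2p}$. This number does not depend on $i$.

**Lemma 11.** *For all sites $j\ne i$ and all $v\in\Omega_j$,*
$$
\bar S(\|v-\cdot\|)=\lambda_0\big(w_{ij}P_j(v)+O^*(\eta^2w_{ij}+4^{-p})\big).
$$

*Proof.* For $r=(x,y)\ne0$, let $F(r)=S(\|r-\cdot\|)$. By Lemma 7(a) and the homogeneity of $Q$,
$$
F(r)=\Big(\frac{\rho_i}2\Big)^p\,\|r\|^{1-2p}\;Q\Big(y,R\Big(\frac x{\|r\|^2}\Big)\Big)\,W\Big(\frac r{\|r\|^2}\Big). \tag{8}
$$
Write $v=(x_v,y_v,z_v)$ and $\Delta=j-i$. We fix the shift $(x',z')$ and prove the estimate before averaging. Let $r_0=(x_v-x',y_v)$.

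On the complex polydisc of radius $\eta^2\rho$ around $r_0$, we have
$$
x^2+y^2=\Delta^2(1+O(\eta^2)),\qquad\frac{x}{x^2+y^2}=\frac{1+O(\eta^2)}\Delta.
$$
So (8) extends holomorphically to this polydisc, with $\|r\|$ read as the principal square root of $x^2+y^2$. Lemma 9(c) applies to the last factor. We claim that, throughout the polydisc,
$$
|F-\lambda_0w_{ij}P_j(v)|\le E\qquad\text{for some }E=\lambda_0\,O^*(\eta^2w_{ij}+4^{-p}). \tag{9}
$$

**Case 1: $|\Delta|\le30$.** Since $R(1/\Delta)=\rho_j\ge\rho/18$, the value of $R$ in (8) is $\rho_j(1+O(\eta^2))$. Hence $y/R=y_v/\rho_j+O(\eta^2)$. By (2), (U1) and (U4),
$$
F=\kappa\Big(\frac{\rho_i\rho_j}4\Big)^p|\Delta|^{1-2p}\big(P_j(v)+O^*(\eta^2)\big).
$$
Now (4) gives (9).

**Case 2: $|\Delta|\ge31$.** Here $w_{ij}=0$. The argument of $R$ has modulus at most $2/61$, so $|R|\le\rho$. As $|y|\le2\rho$, the product formula in (2) gives $|Q|\le(3\rho)^p$. Therefore
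$$
|F|\le(\rho/2)^p\,30^{1-2p}(3\rho)^p\cdot2\kappa=60\lambda_0\,(0.24)^p,
$$
which again gives (9).

For $d=2$ the proof is complete. For $d\ge3$, we must account for the offset $t=\|z_v-z'\|\le\eta^2\rho/4$. The planar Laplacian satisfies $\nabla^2\|r\|^a=a^2\|r\|^{a-2}$. The binomial series can thus be written as
$$
\sqrt{\|r\|^2+t^2}=\|r\|+\sum_{m\ge1}\theta_mt^{2m}(\nabla^2)^m\|r\|,\qquad|\theta_m|=\frac{2m-1}{(2m)!}.
$$
It converges uniformly on a complex neighborhood of $r_0$, so it may be differentiated term by term. It follows that
$$
S\Big(\sqrt{\|r_0-\cdot\|^2+t^2}\Big)=F(r_0)+\sum_{m\ge1}\theta_mt^{2m}(\nabla^2)^mF(r_0).
$$
Cauchy's estimate and (9) give $|(\nabla^2)^mF(r_0)|\le2^m(2m)!\,(\eta^2\rho)^{-2m}E$ for $m\ge1$. The sum is therefore at most $\sum_{m\ge1}(2m-1)8^{-m}E\le E$ in absolute value. ∎

### 4.3 Selecting the Points

Rescale each coordinate so that $\Omega_i$ becomes $[-1,1]^d$. In these coordinates, let $\varphi(u)$ be the vector of all non-constant products $T_{k_1}(u_1)\cdots T_{k_d}(u_d)$ of Chebyshev polynomials of the first kind with total degree at most $q$. The vector has $O^*(1)$ entries, each bounded by $1$ on the box.

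Together with the constant $1$, these entries form a basis of the polynomials of degree at most $q$. By orthogonality, a polynomial that is bounded by $1$ on the box has coefficients of absolute value at most $2^d$ in this basis.

**Lemma 12.** *Let $X^+$ and $X^-$ be independent and uniform on $\Omega_i^+$ and $\Omega_i^-$, and let $V=\varphi(X^+)-\varphi(X^-)$. Then $V$ is $O^*(1)$-spread, and $\|\mathbb EV-2\bar S(\varphi)\|=O^*(\eta)$.*

*Proof.* By (U2), each of the sets $\{P_i>0\}$ and $\{P_i<0\}$ fills half of the box. By (U3), the sets $\Omega_i^\pm$ omit only a fraction $O(p\eta)$ of them. The second claim thus follows from Lemma 10(a).

For the first claim we work in the rescaled coordinates. Let $\xi\ne0$ and $f=\langle\xi,\varphi\rangle$. Let $2\Lambda$ be the maximum of $|\partial_kf|$ over all $k$ and all points of the cube, and fix a maximizing $k$. The coefficient bound, applied to $f-f(0)$, gives $\|\xi\|=O^*(\Lambda)$. By the Markov brothers' inequality, $\Lambda\le|\partial_kf|\le2\Lambda$ on a subcube of side $h=1/(2dq^2)$.

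As $\alpha$ is large, the $p+2$ intervals in (U3) have total length at most $h/2$. The subcube therefore contains a cube of side $h/(2p+6)$ that lies in $\Omega_i^+$ or in $\Omega_i^-$. We apply Lemma 3 to the corresponding factor of
$$
|\mathbb Ee^{\mathrm i\langle\xi,V\rangle}|=|\mathbb Ee^{\mathrm if(X^+)}|\cdot|\mathbb Ee^{\mathrm if(X^-)}|.
$$
This gives the bound $1-\min\{\|\xi\|,1\}^2/O^*(1)$. The dimension and the norm of $V$ are $O^*(1)$ as well. ∎

We now have all the ingredients for the theorem.

*Proof of Theorem 6.* Choose an integer $B_1=O^*(1)$ with $B_1\ge p^3$, the same for all sites, such that $V$ is $B_1$-spread. Put $M=B_1^{24}$ and $\lambda=2M\lambda_0$. Then $\lambda\ge p^{-O(\alpha p)}\ge2^{-p^{3/2}}$. Since the exponent in $B_1=O^*(1)$ does not depend on $\alpha$, we can take $\alpha$ so large that Lemma 12 gives
$$
\|\mathbb EV-2\bar S(\varphi)\|\le B_1^{-10}.
$$

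The sample provides independent copies $V_1,V_1',\dots,V_M,V_M'$ of $V$. Let $Z=\sum_k(V_k+V_k')/2$. By Chebyshev's inequality, $\|Z-M\,\mathbb EV\|\le MB_1^{-10}$, except with probability at most $B_1^{22}/M=B_1^{-2}$. In that case the target $t=2M\bar S(\varphi)-Z$ has norm at most $M/(2B_1^9)$.

Except with probability $e^{-B_1/2}$, Theorem 4 supplies signs $s_k$ for this target. We put the two points that define $V_k$ into $A_i$ if $s_k=1$, and the two points that define $V_k'$ otherwise. Then
$$
\Big\|\sum_{u\in A_i}\varepsilon(u)\varphi(u)-2M\bar S(\varphi)\Big\|\le e^{-B_1},\qquad\sum_{u\in A_i}\varepsilon(u)=0=2M\bar S(1). \tag{10}
$$
The total failure probability is at most $p^{-2}$.

We return to unscaled coordinates centered at site $i$. Let $v\in\Omega_j$ with $j\ne i$, so that $1/2\le\|v\|\le p$. For complex $u$ with $\|u\|\le1/6$, the number $\sum_k(v_k-u_k)^2$ is within $\frac79\|v\|^2$ of $\|v\|^2$. Hence $g=\|v-\cdot\|$ is holomorphic and bounded by $2p$ on this ball. Its Taylor polynomial $g_q$ of degree $q$ therefore satisfies $|g-g_q|\le2p\,2^{-q}$ on the complex ball of radius $1/12$, which contains $\Omega_i$.

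We apply (10) and the coefficient bound to $g_q$, and Lemma 10(b) to $g-g_q$. This yields
$$
\sum_{u\in A_i}\varepsilon(u)\|u-v\|=2M\bar S(g)+O^*(2^{-q}).
$$
By Lemma 11, the left-hand side of (5) is at most $\lambda\,O^*(\eta^2w_{ij}+4^{-p})+O^*(2^{-p^2})$. For large $\alpha$ and $p$, this implies (5). ∎

## 5 Linking the Blocks

From now on $\alpha$ is fixed, and the exponents in $p^{O(1)}$ may depend on it.

### 5.1 Uniform Points

It remains to cancel the interactions within each block. We use Theorem 4 a second time, with the following random vector.

**Lemma 13.** *Let $A\subseteq[-p/2,p/2]^d$ consist of $m\le p^{O(1)}$ points with pairwise distances at least $\delta$, where $p^{-O(1)}\le\delta\le1$. If $X$ is uniform on $[-p,p]^d$, then $(\|X-v\|)_{v\in A}$ is $p^{O(1)}$-spread.*

*Proof.* Only the bound on the characteristic function needs an argument. Let $\xi\ne0$ and $f(u)=\sum_{v\in A}\xi_v\|u-v\|$. Let $v_0$ attain $a=\max_v|\xi_v|\ge\|\xi\|/\sqrt m$, and put $h=\delta/(4m)$. The Hessian of $u\mapsto\|u-v\|$ has operator norm $1/\|u-v\|$.

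We compare $\partial_1f$ at the two points $v_0\pm(h,0,\dots,0)$. The term of $v_0$ contributes a difference of absolute value $2a$. All other terms together contribute at most $2h\cdot ma\cdot2/\delta=a$. So $|\partial_1f|\ge a/2$ at one of the two points.

Within distance $h/2$ of that point, the Hessian of $f$ has norm at most $2ma/h$. On the cube of side $h/(8md)$ centered there, $\partial_1f$ thus differs from its central value by at most $a/8$. Lemma 3 applies with some $\Lambda\ge a/4$. ∎

We can now simulate the graph of Section 3. The next theorem allows arbitrary additional points, which will let us pass to Gaussian perturbations.

**Theorem 14.** *There is a constant $c_0=c_0(d)>0$ such that the following holds for large $N$. Let $\mathcal U$ consist of $N$ independent uniform points in $[-1,1]^d$. With probability at least $1/2$, every finite set $\mathcal X\supseteq\mathcal U$ whose points have norm at most $\sqrt N$ has an improving sequence of length at least $2^{N^{c_0}}$.*

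*Proof.* Let $p=\lfloor N^{1/C}\rfloor$ for a sufficiently large constant $C=C(d)$. None of the exponents hidden in $p^{O(1)}$ below depends on $C$. We scale all points by $p$, so that $\mathcal U$ is uniform in $[-p,p]^d$.

**Choosing the blocks.** Each set $\Omega_i^\pm$ fills a fraction $p^{-O(1)}$ of the cube. By Chernoff's bound, with probability $1-o(1)$ each of them contains at least $2M$ of the first $\lfloor N/2\rfloor$ points. Condition on which points fall into which set, and keep the first $2M$ points in each. These points are independent and uniform in their sets.

By Theorem 6, blocks $A_i$ exist for all sites with probability at least $1-1/p$. The first coordinates of the kept points are uniform on intervals of length $2\eta^2$. By a union bound, all their distances are at least $\eta^2/(16M^2p^3)$ with probability at least $1-1/p$. Then $A=\bigcup_iA_i$ satisfies the assumptions of Lemma 13.

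**Choosing the other signs.** Order each block arbitrarily. For $v\in A_j$, put
$$
J(v)=\sum_{u\in A_j,\ u>v}\varepsilon(u)\|u-v\|-\sum_{u\in A_j,\ u<v}\varepsilon(u)\|u-v\|.
$$
Choose an integer $B_2$ with $p^3\le B_2\le p^{O(1)}$ such that the vector of Lemma 13 is $B_2$-spread. From the second half of $\mathcal U$, form $N'=\lfloor N/4\rfloor$ pairs. These pairs are independent of $A$, and $B_2^9\le N'\le e^{B_2/2}$. With probability $1-o(1)$, the conclusion of Theorem 4 holds for their vectors of distances to $A$. The rest of the argument is deterministic.

Let $\mathcal X$ be as in the statement, and let $\mathcal Z$ be the set of its points that belong neither to $A$ nor to a pair. By Lemma 2, we can choose signs on $\mathcal Z$ such that the vector
$$
t=-\frac12\Big(J(v)+\sum_{u\in\mathcal Z}s(u)\|u-v\|\Big)_{v\in A}
$$
has norm at most $p^{O(1)}\sqrt N$. For large $C$, this is at most $N'/(2B_2^9)$. Take the signs $s_k$ that Theorem 4 provides for $t$, and give the two points of the $k$th pair the signs $s_k$ and $-s_k$. Then
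$$
\Big|J(v)+\sum_{u\in\mathcal X\setminus A}s(u)\|u-v\|\Big|\le2e^{-B_2}\qquad\text{for all }v\in A. \tag{11}
$$
The points outside $A$ are never flipped.

**The sequence.** We represent a cut $\chi$ of the sites by setting $s(u)=\chi(i)\varepsilon(u)$ for $u\in A_i$, and we follow the sequence of Lemma 5. When a site $j$ moves from $+1$ to $-1$, we flip the points of $A_j$ in increasing order. When it moves from $-1$ to $+1$, we flip them in decreasing order.

Consider the flip of a point $v\in A_j$, and let $\chi$ be the cut of the sites before $j$ moves. In both directions, the points $u<v$ of $A_j$ currently have sign $-\varepsilon(u)$, and the points $u>v$ have sign $\varepsilon(u)$. So $A_j$ contributes exactly $J(v)$ to the sum in (1). Moreover, $s(v)=\chi(j)\varepsilon(v)$ and $\varepsilon(v)P_j(v)=|P_j(v)|\ge\eta$.

By (5) and (11), the gain of the flip is at least
$$
\lambda|P_j(v)|\cdot\chi(j)\sum_{i\ne j}\chi(i)w_{ij}-\lambda\Big(\frac{\eta w_j}{20}+p2^{-p}\Big)-2e^{-B_2}.
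$$
By Lemma 5, this is at least
$$
\lambda\Big(\frac{\eta w_j}{20}-p2^{-p}\Big)-2e^{-p^3}.
$$
The last expression is positive, because $w_j\ge2^{-p/2}$, $\eta=p^{-\alpha}$ and $\lambda\ge2^{-p^{3/2}}$. The sequence is therefore improving. Its length is at least $3^K\ge2^{N^{c_0}}$ for $c_0=1/(2C)$. ∎

### 5.2 Gaussian Perturbations

By Theorem 14, it suffices that a small part of the instance is uniformly distributed. This yields our main result.

**Theorem 15.** *For every $d\ge2$ there is a constant $c>0$ such that the following holds for large $n$. Let $\mathcal X\subseteq\mathbb R^d$ be either*

*(a) a set of $n$ independent uniform points in a cube, or*

*(b) the Gaussian perturbation, with standard deviation $\sigma>0$, of an arbitrary set $\mathcal Y$ of $n$ points with diameter at most $\sigma n^{1/(4d)}$.*

*Then, with probability $1-e^{-\Omega(n^{1/4})}$, there is an improving sequence on $\mathcal X$ of length at least $2^{n^c}$ that starts from the empty cut.*

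*Proof.* Improving sequences are invariant under similarity transformations. In case (a), we may thus assume that the cube is $[-1,1]^d$.

In case (b), we may assume that $\sigma=1$. The set $\mathcal Y$ is covered by at most $n^{1/4}$ cubes of side $2$. After a translation, $[-1,1]^d$ contains at least $n^{3/4}$ points of $\mathcal Y$. The perturbation of each such point has density at least $(2\pi)^{-d/2}e^{-2d}$ on this cube.

We can therefore generate each of these perturbed points by first tossing a coin with a constant probability of heads. On heads, the point is drawn uniformly from the cube, and on tails it is drawn from the residual distribution. With probability $1-e^{-\Omega(n^{3/4})}$ there are $\Omega(n^{3/4})$ heads. Given the coins, the corresponding points are independent and uniform.

In both cases, we form $\Omega(n^{1/4})$ disjoint groups of $N=\lceil\sqrt n\,\rceil$ uniform points. The groups are independent, so at least one of them has the property of Theorem 14, except with probability $2^{-\Omega(n^{1/4})}$. All points of $\mathcal X$ have norm at most $n^{1/4}\le\sqrt N$, except with probability $ne^{-\Omega(\sqrt n)}$.

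We obtain an improving sequence of length at least $2^{n^{c_0/2}}$. The points are almost surely distinct, so Lemma 1 lets us reach its initial cut from the empty cut. ∎

**Corollary 16.** *For every fixed $d\ge2$, the smoothed complexity of Flip for Euclidean Max-Cut is $2^{n^{\Theta(1)}}$, uniformly in $\sigma>0$.*

*Proof.* The adversary may choose $\mathcal Y$ with diameter at most $\sigma$. By Theorem 15, the expected length of the longest improving sequence is then at least $2^{n^c-1}$. No improving sequence visits a cut twice, so $2^n$ is an upper bound. ∎

## 6 Discussion

Table 1 compares Corollary 16 with earlier bounds on the longest improving sequence.

| Weights | Moves | Bound | Reference |
|---|---|---|---|
| independent, complete graph | Flip | $O(\phi n^{7.83})$ | [1, 3] |
| squared distances, fixed $d$ | Flip | $\operatorname{poly}(n,1/\sigma)$ | [6] |
| independent, constructed graph | 3-Flip | $2^{\Omega(\sqrt n)}$ | [14] |
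| distances, fixed $d\ge2$ | Flip | $2^{n^{\Theta(1)}}$ | this paper |

*Table 1: Smoothed bounds for local search in Max-Cut.*

The proof suggests why ordinary distances behave differently from the first two rows. With independent weights, different pairs of vertices carry separate randomness, so many simultaneous cancellations are unlikely. Distances between separated boxes, in contrast, are determined up to an exponentially small error by a few moments. Matching these moments controls the interaction at all points of a box at once.

Squared distances depend on only a constant number of moments, which leaves no high-order remainder to shape into the patterns $P_j$. In Section 4.1, the difference appears in the coefficients $\gamma_l$. They are all nonzero for $(1-t)^{1/2}$, whereas the corresponding series for squared distances is just $1-t$.

Theorem 15 shows that long improving sequences exist. It does not show that a particular implementation of Flip follows them. It does imply that any polynomial bound for Euclidean instances must restrict the pivot rule, or use an initial cut other than the empty one. Whether best improvement or random improvement has polynomial smoothed complexity remains open.

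We have made no attempt to optimize the exponent $c$, and the value given by our proof is small and decreases with $d$. The construction also needs a direction transverse to the line of sites, so it does not cover $d=1$.
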